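\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tok}{\mathsf{tok}}
\newcommand{\cert}{\mathsf{cert}}
\newcommand{\alarm}{\mathsf{alarm}}
\newcommand{\goal}{\mathsf{goal}}
\newcommand{\flood}{\mathsf{flood}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cP}{\mathcal{P}}

\title{Compiling Critical-Path Heuristics to Merge-and-Shrink Abstractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Critical paths and abstractions are two of the main sources of lower bounds on plan cost in classical planning. Helmert and Domshlak (2009) showed that the critical-path heuristic $h^1$ can be compiled to merge-and-shrink abstractions of polynomial size, and left open the case of $h^m$ for $m\geq 2$. We show that no such compilation exists for any $m\geq2$, even for unit costs. We then determine what changes when intermediate abstractions may be cloned and reused. With cloning, every $h^m$ has a polynomial-size compilation if costs are positive and polynomially bounded. If zero costs or exponentially large costs are allowed, or if the aim is to detect dead ends, then matching $h^2$ on tasks of size $N$ takes $2^{\Theta(N)}$ abstract states. The lower bounds are unconditional. They hold for all merging, shrinking and label reduction strategies, for arbitrary Cartesian abstractions as building blocks, and for cost partitionings with negative costs.
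\end{abstract}

\section{Introduction}

{\bf Overview.}
An optimal planner relies on a heuristic that bounds the remaining plan cost from below. This paper compares two standard ways of obtaining one. The \emph{critical-path heuristic} $h^m$ estimates the cost of achieving a set of facts by that of its hardest subset of size at most $m$~\cite{HG00,HBG05}. The case $m=2$ is also widely used to find \emph{mutexes}, pairs of facts that are never true together~\cite{AT15}. A \emph{merge-and-shrink abstraction} is built from one small transition system per state variable, by alternately taking products and quotients~\cite{DFP09,HHHN14,SH21}. The goal distance in the resulting system is the heuristic value.

Helmert and Domshlak~\cite{HD09} proposed to compare families of heuristics through \emph{compilations}. Given a task, a state and a heuristic from one family, can we find a polynomial-size additive collection of heuristics from the other family that is at least as informative in that state? They showed that additive $h^1$ heuristics can be compiled to merge-and-shrink abstractions, and that pattern databases, a special case of merge-and-shrink, cannot be compiled to additive $h^m$. Their comparison left open whether merge-and-shrink subsumes the whole critical-path hierarchy, that is, whether $h^m$ can be compiled for $m\geq2$. We answer this question.

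\medskip\noindent
{\bf Two parameters and their roles.}
The answer depends, first, on whether work can be reused. Classical merge-and-shrink uses each state variable once and each intermediate system once. We call a construction \emph{tree-like} if it obeys the second restriction, though it may read a variable any number of times. \emph{Cloning}~\cite{Obs23} removes both restrictions, so that the construction becomes a directed acyclic graph.

It depends, second, on the operator costs. With positive costs, a lower bound for one set of facts can be justified by strictly smaller lower bounds for other sets. With zero costs, or when a set of facts is unreachable, the justification may be circular: each mutex is preserved because other mutexes hold. Our results show that cloning captures the first kind of reasoning but not the second.

\subsection{Our contribution}

The table gives the number of abstract states needed to match $h^m$, for fixed $m$, on solvable tasks of size $N$. The first row is due to~\cite{HD09}. Section~\ref{sec:class} contains the formal statements.
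\begin{center}
\begin{tabular}{l|c|c}
 & tree-like & with cloning\\ \hline
$m=1$ & polynomial & polynomial\\
$m\geq2$, unit costs & $2^{\Omega(\sqrt N)}$ & polynomial\\
$m\geq2$, costs in $\{0,1\}$ or positive costs in binary & $2^{\Theta(N)}$ & $2^{\Theta(N)}$
\end{tabular}
\end{center}
The tree-like column answers the question of Helmert and Domshlak in the negative. The middle row also shows that cloning can save an exponential amount of space.

All lower bounds come from one family of unsolvable tasks that $h^2$ recognises as unsolvable. We run all the transition systems of a construction along a single random sequence of applicable operators. A small system cannot remember the random choices, so it confuses this sequence with another one. It then behaves as if certain false facts were true. The tasks are designed so that such errors spread: errors in half of the cells of one layer cause errors in seven eighths of the cells of the next. A product retains only the errors common to its two arguments, but one more layer makes up for the loss. In the end, an error completes a mutex pair, and this yields a spurious plan.

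\subsection{Related work}

The closest work is~\cite{HD09}, described above. Helmert, R\"oger and Sievers~\cite{HRS15} separated linear from non-linear merge-and-shrink representations. Helmert and R\"oger~\cite{HR26} recently completed the comparison of projections, domain abstractions, Cartesian abstractions~\cite{SeH18} and merge-and-shrink with respect to compactness. These results concern the space needed to \emph{represent} an abstraction mapping. Arguments of that kind do not give our lower bound for cloning. Our tasks have a two-state abstraction that proves unsolvability, and its mapping is a 2-CNF formula of linear size. The expensive part is to derive its \emph{transitions} by products and quotients.

The clone transformation was introduced and evaluated experimentally by Obser~\cite{Obs23}. We know of no earlier lower bound that allows it. Hoffmann, Kissmann and Torralba~\cite{HKT14} adapted merge-and-shrink to proving unsolvability. Steinmetz and Torralba~\cite{ST19} related abstractions and critical paths in a different way, by defining a common generalisation of the two.

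We use three familiar ideas. The upper bound uses distance-preserving shrinking~\cite{DFP09,HHHN14}. Exchanging two runs that meet in the same state is the cut-and-paste argument of communication complexity~\cite{KN97}. The balanced decomposition in Section~\ref{sec:tree} is in the style of Brent's depth reduction~\cite{Bre74}.

\section{Preliminaries}

\subsection{Tasks and critical paths}

A \emph{task} $\Pi=(V,O,s_0,G,c)$ consists of a finite set $V$ of facts, a finite set $O$ of operators, an initial state $s_0\subseteq V$, a goal $G\subseteq V$ and costs $c\colon O\to\mathbb N$. Each operator $o$ has sets $\pre(o),\add(o),\del(o)\subseteq V$, the last two being disjoint. It is \emph{applicable} in a state $s\subseteq V$ if $\pre(o)\subseteq s$, and then leads to $s\cdot o=(s\setminus\del(o))\cup\add(o)$. This notation extends to words over $O$. A \emph{plan} is a word $w$ applicable in $s_0$ with $G\subseteq s_0\cdot w$. The \emph{size} $\|\Pi\|$ is the number of facts and operators, plus the total length of the operators' lists and of their costs in binary.

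An operator $o$ \emph{regresses} a set $X$ if $\add(o)\cap X\neq\emptyset$ and $\del(o)\cap X=\emptyset$. We then put $\reg(X,o)=(X\setminus\add(o))\cup\pre(o)$. For $|X|\leq m$, start with $h(X)=0$ if $X\subseteq s_0$ and $h(X)=\infty$ otherwise, and iterate
\begin{equation}\label{eq:hm}
h(X)\;\leftarrow\;\min\Bigl\{h(X),\ \min_{o\text{ regresses }X}\Bigl(c(o)+\max_{Y\subseteq\reg(X,o),\,|Y|\leq m}h(Y)\Bigr)\Bigr\}.
\end{equation}
The limit is $h^m(X)$, and $h^m(\Pi)$ is the maximum of $h^m(X)$ over $X\subseteq G$ with $|X|\leq m$. The value $h^m(\Pi)$ is non-decreasing in $m$ and at most the cost of any plan~\cite{HG00}. We evaluate heuristics in the initial state, since any state can be made initial.

\subsection{Factors and derivations}

A \emph{factor} $A$ is a finite transition system with an initial state, a set of goal states, and transitions labelled by operators. We write $|A|$ for its number of states. An \emph{abstract plan} of $A$ is the label sequence of a path from the initial state to a goal state. The state space of $\Pi$ is itself a factor. There are three standard operations.
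\begin{itemize}
\item \emph{Merging} forms the product $A\otimes B$. Its states are pairs, its transitions move both components on the same label, and its initial and goal states are the pairs of such states.
\item \emph{Shrinking} along a map $\alpha$ replaces the states, the transitions, the initial state and the goal states by their images under $\alpha$.
\item \emph{Pruning} removes some non-initial states, each of which is unreachable or cannot reach a goal state.
\end{itemize}
A \emph{Cartesian abstraction} is obtained by shrinking the state space along a partition into subcubes, that is, into blocks $\{s : V^+\subseteq s,\ s\cap V^-=\emptyset\}$. The \emph{projection} $P_X$ is the special case $s\mapsto s\cap X$. It is \emph{atomic} if $|X|\leq1$. Every projection is deterministic and is a product of atomic ones.

To treat all ways of simplifying a factor at once, we use simulation. The \emph{completion} $\hat A$ of $A$ has an additional non-goal state $\bot$, and a transition to $\bot$ from every state on every label. It has the same abstract plans as $A$. A \emph{simulation} is a relation such that, whenever $p$ is related to $q$, the state $q$ is a goal state if $p$ is, and each transition $p\xrightarrow{o}p'$ is matched by a transition $q\xrightarrow{o}q'$ with $p'$ related to $q'$. We write $p\preceq q$, and say that $q$ \emph{simulates} $p$, if some simulation relates them. \emph{Simulation always refers to completed factors and their products.} We freely use the following immediate facts.
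\begin{itemize}
\item The relation $\preceq$ is transitive, and $p\preceq q$ and $p\preceq q'$ imply $p\preceq(q,q')$.
\item For states $s\subseteq s'$ of $\Pi$ we have $s\preceq s'$.
\item A block of a Cartesian abstraction simulates each of its members.
\end{itemize}
We call $B$ a \emph{relaxation} of $A$ if the initial state of $B$ simulates that of $A$.

\begin{prop}
Shrinking and pruning produce relaxations.
\end{prop}
\begin{proof}
For shrinking, relate $q$ to $\alpha(q)$ and $\bot$ to $\bot$. For pruning, relate each surviving reachable state to itself, and each state that cannot reach a goal state to every state. Transitions into states of the latter kind are matched by transitions into $\bot$.
\end{proof}

Label reduction~\cite{SH21} replaces each operator by a class of operators and charges the class its least cost. Reading a transition of a class as a transition of each of its members only adds transitions, so this too is a relaxation. The lowered costs can only decrease the heuristic value.

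\begin{definition}
A \emph{derivation} is a list of factors $A_1,\dots,A_r$. Each entry is a Cartesian abstraction, the product of two earlier entries, or a relaxation of an earlier entry. The earlier entries used are its \emph{premises}. The \emph{result} is $A_r$ and the \emph{size} is $\sum_j|A_j|$. A derivation is \emph{tree-like} if each entry is used as a premise at most once. It is \emph{standard} if it uses only atomic projections, merging, shrinking and pruning.
\end{definition}

A tree-like derivation may list the same Cartesian abstraction many times. Our upper bounds use standard derivations, and our lower bounds apply to all derivations. The latter use only the following property of an entry $A$ with premises $A',A''$, or with the single premise $A'$:
\begin{equation}\label{eq:sim}
\text{the initial state of $\hat A$ simulates that of $\hat A'\otimes\hat A''$, respectively of $\hat A'$.}
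\end{equation}
For a product, this follows by relating each pair that contains $\bot$ to $\bot$ and every other pair to itself.

\subsection{Ensembles and compilations}

Let $h(A,c')$ be the infimum of the $c'$-costs of the abstract plans of $A$. An \emph{ensemble} consists of derivations with results $C_1,\dots,C_e$ and of cost functions $c_1,\dots,c_e\colon O\to\mathbb R$ with $\sum_jc_j\leq c$. This is cost partitioning~\cite{KD10}, with negative costs permitted as in~\cite{PHRS15}. The \emph{value} of the ensemble is $\sum_jh(C_j,c_j)$, read as $\infty$ if some $C_j$ has no abstract plan. Its \emph{size} is the total size of its derivations.

A \emph{compilation of $h^m$} on a class of tasks assigns to each solvable task $\Pi$ in the class an ensemble of value at least $h^m(\Pi)$. Its \emph{size} is the function that maps $N$ to the largest size of an ensemble assigned to a task with $\|\Pi\|\leq N$. We do not require the compilation to be efficiently computable, although our polynomial-size compilations are.

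\section{Upper bounds}

\subsection{Positive costs}

\begin{theorem}\label{thm:upper}
Fix $m\geq1$. Given a task $\Pi$ with positive costs and an integer $H\geq0$, one can compute, in time polynomial in $\|\Pi\|$ and $H$, a standard derivation whose result $C$ satisfies $h(C,c)\geq\min\{h^m(\Pi),H\}$.
\end{theorem}

\begin{proof}
For a state $q$ of a factor, let $g(q)$ be the minimum of $H$ and the cost of a cheapest path from the initial state to $q$. An \emph{$X$-factor} is a factor with a map $\val$ into $P_X$ that preserves the initial state, the goal states and the labelled transitions.

Given an $X$-factor $A$ and a factor $B$, define $A\circ B$ as follows. Form $A\otimes B$, prune the unreachable states, and shrink along $(a,b)\mapsto(\val(a),g(a,b))$. The outcome is an $X$-factor with at most $2^{|X|}(H+1)$ states. The second component of its states is initially $0$ and grows by at most $c(o)$ along an $o$-transition. Hence the image $q$ of $(a,b)$ satisfies
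\begin{equation}\label{eq:g}
g(q)\geq g(a,b)\geq\max\{g(a),g(b)\}.
\end{equation}

For $|X|\leq m$ and $0\leq j\leq H$ we build an $X$-factor $A_{X,j}$ in which
\begin{equation}\label{eq:inv}
\val(q)=X\quad\text{implies}\quad g(q)\geq\min\{h^m(X),j\}.
\end{equation}
Let $A_{X,0}=P_X$. To build $A_{X,j+1}$, start with $A=P_X$ and consider in turn each operator $o$ that regresses $X$. Choose $Y_o\subseteq\reg(X,o)$ of size at most $m$ with $h^m(Y_o)$ maximal, and replace $A$ by $A\circ A_{Y_o,j}$.

We claim that, after this step, every state $q$ that has an outgoing $o$-transition and satisfies $\val(q)\supseteq X\setminus\add(o)$ has $g(q)\geq\min\{h^m(Y_o),j\}$. Such a state is the image of a reachable pair $(a,b)$ with an outgoing $o$-transition. Since $a$ and $b$ are reached by the same word, $\val(a)$ and $\val(b)$ agree on $X\cap Y_o$. Each fact of $Y_o$ lies in $\pre(o)$ or in $X\setminus\add(o)$, and in either case it lies in $\val(b)$. So $\val(b)=Y_o$, and the claim follows from \eqref{eq:g} and \eqref{eq:inv}. By \eqref{eq:g}, the steps for the remaining operators preserve it.

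We now verify \eqref{eq:inv} for $A_{X,j+1}$. It is trivial if $X\subseteq s_0$. Otherwise, take a path from the initial state to a state with $\val=X$, and consider its first transition $q\xrightarrow{o}q'$ with $\val(q')=X$. Then $o$ regresses $X$ and $\val(q)\supseteq X\setminus\add(o)$. As $c(o)\geq1$, the path costs at least
\[
\min\{h^m(Y_o),j\}+c(o)\geq\min\{h^m(X),j+1\}.
\]
Finally, let $C=A_{X,H}$ for a set $X\subseteq G$ that attains $h^m(\Pi)$. Every goal state of $C$ has $\val=X$. The construction takes $O((|V|+1)^m(|O|+1)(H+1))$ steps, each on factors with at most $4^m(H+1)^2$ states.
\end{proof}

A finite value of $h^m$ is at most $(|V|+1)^m\max_oc(o)$. Indeed, in~\eqref{eq:hm} each set becomes finite at most once, and its value then exceeds an earlier finite value by at most $\max_oc(o)$. So $H$ can be taken polynomial whenever the costs are polynomially bounded.

The theorem extends to additive $h^m$ heuristics~\cite{HBG05} with an arbitrarily small loss, even though their cost functions may take the value zero. We write $h^m(\Pi,c')$ for $h^m$ under the costs $c'$.

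\begin{corollary}
Fix $m\geq1$. Let $\Pi$ be solvable with positive costs $c$, and let $c_1,\dots,c_e\geq0$ satisfy $\sum_jc_j\leq c$. For each $\varepsilon>0$ there is an ensemble of value at least $(1-\varepsilon)\sum_jh^m(\Pi,c_j)$ whose size is polynomial in $\|\Pi\|$, $\max_oc(o)$, $e$ and $1/\varepsilon$.
\end{corollary}
\begin{proof}
Let $R=\lceil e/\varepsilon\rceil$ and $c'_j=\lfloor Rc_j\rfloor+1$. These costs are positive, $c_j'\geq Rc_j$, and $\sum_jc'_j\leq(R+e)c$. Apply Theorem~\ref{thm:upper} to each $c'_j$ and give the $j$th result the costs $c'_j/(R+e)$.
\end{proof}

\subsection{The case $m=1$}

For $m=1$, neither cloning nor a restriction on costs is needed. We include a short proof of this known result.

\begin{prop}[\cite{HD09}]\label{prop:one}
Every task has a standard tree-like derivation of polynomial size whose result $C$ satisfies $h(C,c)\geq h^1(\Pi)$.
\end{prop}
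\begin{proof}
For $u\subseteq V$ let $\varphi(u)=\max_{p\in u}h^1(\{p\})$, with $\varphi(\emptyset)=0$. Let $A_X$ be obtained by shrinking $P_X$ so as to retain only $\varphi(u)$ and whether $u$ is a goal state. Then $|A_X|\leq2(|V|+1)$. For $p\notin X$, the factor $A_{X\cup\{p\}}$ is obtained by shrinking $A_X\otimes P_{\{p\}}$. In $C=A_V$, the value of $\varphi$ is initially $0$, grows by at most $c(o)$ along an $o$-transition by~\eqref{eq:hm}, and is at least $h^1(\Pi)$ in goal states.
\end{proof}

\section{Classification theorems}\label{sec:class}

We now state the two classifications. Their lower bounds are deduced from Theorem~\ref{thm:main}, which is stated and proved in the next section.

That theorem provides tasks $\Pi_n$ of size $O(n)$ with goal $\{\goal\}$. For $\ell\geq1$, let $\Pi_{n,\ell}$ be $\Pi_n$ with new facts $e_1,\dots,e_{\ell-1}$ and $\ell$ new \emph{escape} operators. Writing $e_\ell=\goal$, the $j$th escape operator requires $e_{j-1}$ (nothing if $j=1$), adds $e_j$, and deletes nothing. By Lemma~\ref{lem:h2} below, $h^m(\Pi_{n,\ell})$ equals the total cost of the escape operators for every $m\geq2$.

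We also use the following observation. If every result $C_j$ of an ensemble has an abstract plan that uses exactly the multiset $\mu$ of operators, then
\begin{equation}\label{eq:mu}
\textstyle\sum_jh(C_j,c_j)\leq\sum_jc_j(\mu)\leq c(\mu).
\end{equation}

\begin{theorem}\label{thm:tree}
Let $m\geq1$.
\begin{itemize}
\item If $m=1$, then $h^m$ has a polynomial-size compilation that uses only tree-like derivations.
\item Otherwise, every compilation of $h^m$ that uses only tree-like derivations has size $2^{\Omega(\sqrt N)}$, even on tasks with unit costs.
\end{itemize}
\end{theorem}
\begin{proof}
The first item is Proposition~\ref{prop:one}. For the second, let $\delta$ and $\kappa$ be as in Theorem~\ref{thm:main}. Take $\Pi_{n,\ell}$ with unit costs and $\ell=\lceil\kappa n(\delta n+1)\rceil+1$. This task has size $O(n^2)$. By Theorem~\ref{thm:main} and~\eqref{eq:mu}, every tree-like ensemble of size at most $2^{\delta n}$ has value less than $\ell=h^m(\Pi_{n,\ell})$.
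\end{proof}

\begin{theorem}\label{thm:dag}
Let $m\geq2$, and allow arbitrary derivations.
\begin{itemize}
\item On tasks whose costs are positive and bounded by a fixed polynomial in the task size, $h^m$ has a polynomial-size compilation.
\item On tasks with costs in $\{0,1\}$, and on tasks with unrestricted positive costs, the optimal size of a compilation of $h^m$ is $2^{\Theta(N)}$.
\end{itemize}
\end{theorem}
\begin{proof}
The first item follows from Theorem~\ref{thm:upper}. For the second, merging all atomic projections gives the state space itself, by a tree-like derivation of size $2^{O(N)}$. For the lower bound, take $\Pi_{n,1}$ and an ensemble of size at most $2^{\delta n}$. If the escape operator costs $1$ and all others cost $0$, then Theorem~\ref{thm:main} and~\eqref{eq:mu} bound the value of the ensemble by $0$, whereas $h^m=1$. If the escape operator costs $2^n$ and all others cost $1$, then they bound it by $\kappa n2^{\delta n}$, whereas $h^m=2^n$. In both cases the task has size $O(n)$.
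\end{proof}

\section{Lower bounds}

An \emph{extension} of a task is obtained by adding facts and operators while keeping the initial state and the goal. Costs play no role in the following theorem. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
Let $\delta=1/3000$. There are a constant $\kappa$ and tasks $\Pi_n$ of size $O(n)$ with $h^2(\Pi_n)=\infty$ such that the following holds for all large $n$. Consider any collection of derivations, of total size $Z\leq2^{\delta n}$, for $\Pi_n$ or for an extension of $\Pi_n$. There is a multiset $\mu$ of operators of $\Pi_n$ such that the result of each derivation has an abstract plan that uses exactly $\mu$. Moreover,
\begin{enumerate}
\item[(i)] $|\mu|\leq\kappa nZ$ in general, and
\item[(ii)] $|\mu|\leq\kappa n(\log Z+1)$ if the derivations are tree-like.
\end{enumerate}
\end{theorem}

We begin with three combinatorial lemmas. Throughout, $d=256$.

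\begin{lemma}\label{lem:perm}
For every $n$ there are permutations $f_1,\dots,f_d$ of $[n]$ such that, for all $W,F\subseteq[n]$ with $|W|\geq n/8$ and $|F|\geq n/2$,
\[
\sum_{k=1}^d|\{i\in W:f_k(i)\in F\}|\geq8n.
\]
\end{lemma}
\begin{proof}
Choose the permutations independently and uniformly. For fixed $W$ and $F$, the sum consists of independent hypergeometric variables and has mean $M\geq dn/16=16n$. The moment generating function of a hypergeometric variable is at most that of the corresponding binomial variable~\cite[Theorem 4]{Hoe63}. By the Chernoff bound, the sum is therefore below $M/2$ with probability at most $e^{-M/8}\leq e^{-2n}$. There are at most $4^n<e^{2n}$ pairs $(W,F)$.
\end{proof}

Fix such permutations.

\begin{lemma}\label{lem:growth}
Let $F\subseteq[n]$ with $|F|\geq n/2$, and let $D_0=\emptyset$. For $k\in[d]$, let $L_k=\{i\notin D_{k-1}:f_k(i)\in F\}$ and $D_k=D_{k-1}\cup\Delta_k$, where $\Delta_k\subseteq L_k$ and $|\Delta_k|\geq(|L_k|-n/64)/4$. Then $|D_d|\geq7n/8$.
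\end{lemma}
\begin{proof}
Otherwise $W=[n]\setminus D_d$ has at least $n/8$ elements. Each $L_k$ contains $\{i\in W:f_k(i)\in F\}$, so $\sum_k|L_k|\geq8n$. The sets $\Delta_k$ are disjoint, and thus $|D_d|\geq(8n-4n)/4=n$, a contradiction.
\end{proof}

Let $L\subseteq[n]$ and let $\chi$ be a colouring of $\{0,1\}^n$. A \emph{partner} of $x$ for $(L,\chi)$ is a vector $y$ with $\chi(y)=\chi(x)$ that agrees with $x$ outside $L$ and differs from it in at least $(|L|-n/64)/4$ positions.

\begin{lemma}\label{lem:partner}
If $\chi$ uses at most $K$ colours, then a uniformly random $x$ has no partner for $(L,\chi)$ with probability at most $K2^{-n/400}$.
\end{lemma}
\begin{proof}
If $|L|\leq n/64$, then $x$ is its own partner. Otherwise, fix the bits outside $L$. Within this subcube, a colour class that contains a point without a partner lies in a Hamming ball of radius $|L|/4$. Such a ball has at most $2^{0.82|L|}$ points. So the probability is at most $K2^{-0.18|L|}\leq K2^{-n/400}$.
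\end{proof}

\subsection{The tasks}

The task $\Pi_n$ has three \emph{layers} of $n$ \emph{cells}, arranged in a cycle. A cell is a pair $v=(t,i)$ with $t$ read modulo $3$ and $i\in[n]$. Its $k$th \emph{parent} is $p_k(v)=(t-1,f_k(i))$. In the runs that interest us, each cell chooses a string of $d$ bits, one bit at a time, and passes this string to its children.

\medskip\noindent{\bf Facts.}
There are two special facts, $\alarm$ and $\goal$. For each cell $v$, each $k\in[d]$, each $\sigma\in\{0,1\}^d$ and each $\pi\in\{0,1\}^k$, there are a \emph{token} $\tok(v,k,\sigma)$ and a \emph{certificate} $\cert(v,k,\sigma,\pi)$. Here $\sigma$ stands for the string of the $k$th parent, and $\pi$ for the first $k$ bits of $v$. For a string $\pi$ of length at most $d$, the \emph{shadow} $\Sh(v,\pi)$ is
\[
\Sh(v,\pi)=\{\cert(v',k,\sigma,\pi') : p_k(v')=v\text{ and $\sigma$ extends $\pi$}\}.
\]
It lies in the layer after that of $v$. Shadows of different cells are disjoint. Two shadows of the same cell meet only if their strings are \emph{comparable}, that is, if one extends the other.

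Define a symmetric \emph{conflict} relation by declaring that
\[
\cert(v,k,\sigma,\pi)\ \text{ conflicts with }\ \tok(v,k,\sigma)\ \text{ and with every element of }\ \Sh(v,\pi).
\]
There are no other conflicts. The initial state consists of the tokens $\tok(v,k,0^d)$ of all cells $v$ in layer $1$, for all $k$. The goal is $\{\goal\}$.

\medskip\noindent{\bf Operators.}
We write $\bar b=1-b$. There are four kinds of operators, each present for all values of its parameters.
\begin{itemize}
\item A \emph{choice} operator has parameters $v$, $k$, $\sigma$, a string $\pi\in\{0,1\}^{k-1}$, a bit $b$ and, if $k\geq2$, a string $\sigma'\in\{0,1\}^d$. It requires $\tok(v,k,\sigma)$ and, if $k\geq2$, also $\cert(v,k-1,\sigma',\pi)$. It adds $\cert(v,k,\sigma,\pi b)$ and all of $\Sh(v,\pi\bar b)$.
\item An \emph{issue} operator requires one certificate $\cert(v,d,\sigma,\pi)$. It adds all tokens $\tok(v',k,\pi)$ with $p_k(v')=v$.
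\item For each conflicting pair, an \emph{alarm} operator requires that pair and adds $\alarm$.
\item The operator $\flood$ requires $\alarm$ and adds $\goal$, all tokens and all certificates.
\end{itemize}
The last two kinds delete nothing. The first two follow one rule:
\begin{quote}
\emph{Delete exactly those facts that conflict with an added fact but with no precondition.}
\end{quote}
No choice or issue operator adds two conflicting facts, so its add and delete lists are disjoint. An issue operator in fact deletes nothing: the facts that conflict with its added tokens lie in $\Sh(v,\pi)$, and hence conflict with its precondition.

Since $d$ is constant, there are $O(n)$ facts and operators, each fact has $O(1)$ conflicts, and all operators except $\flood$ have constant size. Thus $\|\Pi_n\|=O(n)$.

\begin{lemma}\label{lem:h2}
We have $h^2(\Pi_n)=\infty$. For all $m\geq2$, the value $h^m(\Pi_{n,\ell})$ is the total cost of the escape operators.
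\end{lemma}
\begin{proof}
Call $\{\alarm\}$ and the conflicting pairs \emph{bad}. No bad set is contained in $s_0$. We show that if $o$ regresses a bad set $X$, then $\reg(X,o)$ contains a bad set. This is clear for alarm operators and for $\flood$, and escape operators regress no bad set. If $o$ is a choice or issue operator, then $X$ is a conflicting pair $\{p,q\}$ with $p\in\add(o)$. The fact $q$ is neither added nor deleted, so by the deletion rule it conflicts with some $q'\in\pre(o)$. Then $\{q,q'\}\subseteq\reg(X,o)$.

Hence all bad sets keep the value $\infty$ throughout the iteration~\eqref{eq:hm} with $m=2$. In $\Pi_n$, only $\flood$ adds $\goal$, so $h^2(\Pi_n)=\infty$. In $\Pi_{n,\ell}$, induction on $j$ shows that $h^2(\{e_j\})$ is the cost of the first $j$ escape operators. The escape operators form a plan, so no $h^m$ exceeds their total cost.
\end{proof}

\subsection{Rounds}

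From now on we work in a fixed extension of $\Pi_n$, possibly $\Pi_n$ itself. We run the task in \emph{rounds} $t=1,2,\dots$. Round $t$ acts on layer $t$ and has an \emph{outcome} $\tau^t=(\tau^t_1,\dots,\tau^t_n)$, a vector of $d$-bit strings. Put $\tau^0_i=0^d$. For $F\subseteq[n]$, define the state
\[
B_t(F)=\bigl\{\tok\bigl((t+1,i),k,\tau^t_{f_k(i)}\bigr):i\in[n],\,k\in[d]\bigr\}\ \cup\ \bigcup_{j\in F}\Sh\bigl((t,j),\tau^t_j\bigr).
\]
Thus $B_0(\emptyset)=s_0$. The tokens are what the next round needs. The shadows are the errors that a factor will be led into; each of their elements conflicts with one of these tokens.

Fix a round $t\geq1$. Within it, we abbreviate
\[
\tok(i,k)=\tok\bigl((t,i),k,\tau^{t-1}_{f_k(i)}\bigr),\qquad
\cert(i,k,\pi)=\cert\bigl((t,i),k,\tau^{t-1}_{f_k(i)},\pi\bigr),\qquad
\Sh(i,\pi)=\Sh((t,i),\pi).
\]
The round has $d$ \emph{steps}. Before step $k$, a vector $\pi=(\pi_1,\dots,\pi_n)$ of strings of length $k-1$ has been chosen. For $y\in\{0,1\}^n$, let $u_k(\pi,y)$ be the word of $n$ choice operators whose $i$th operator requires $\tok(i,k)$ and, if $k\geq2$, $\cert(i,k-1,\pi_i)$, and adds $\cert(i,k,\pi_iy_i)$ and $\Sh(i,\pi_i\bar y_i)$. We write $\pi y$ for the vector of the strings $\pi_iy_i$. After step $d$ we have $\pi=\tau^t$. The round ends with the \emph{issue word}, which consists of the $n$ issue operators with preconditions $\cert(i,d,\tau^t_i)$.

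Let $0\leq k\leq d$, let $\pi$ be a vector of $k$-bit strings, and let $F,D\subseteq[n]$, with $D=\emptyset$ if $k=0$. The state $S_k(\pi,F,D)$ consists of
\begin{enumerate}
\item[(a)] $\tok(i,l)$ for all $i$ and all $l>k$;
\item[(b)] $\cert(i,k,\pi_i)$ for all $i$, if $k\geq1$;
\item[(c)] $\cert(i,l,\pi')$ whenever $i\notin D$, $l>k$, $f_l(i)\in F$, and $\pi'\in\{0,1\}^l$ extends $\pi_i$;
\item[(d)] $\Sh(i,\pi_i)$ for all $i\in D$.
\end{enumerate}
For $k=0$ this is exactly $B_{t-1}(F)$. The next lemma is the heart of the construction. It says that a cell with an error inherited from its $k$th parent can take the wrong bit in step $k$, and still continue as though it had taken the right one. In doing so it creates an error in the next layer.

\begin{lemma}\label{lem:step}
Let $k\in[d]$, $S=S_{k-1}(\pi,F,D)$ and $L=\{i\notin D:f_k(i)\in F\}$.
\begin{enumerate}
\item For every $y\in\{0,1\}^n$, the word $u_k(\pi,y)$ is applicable in $S$.
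\item If $x$ and $y$ differ exactly on a set $\Delta\subseteq L$, then $S\cdot u_k(\pi,y)\supseteq S_k(\pi x,F,D\cup\Delta)$.
\item The issue word is applicable in $S_d(\tau^t,F,D)$ and leads to a superset of $B_t(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The states $S_k$ contain only tokens of layer $t$ and certificates of layers $t$ and $t+1$. Among facts of these kinds, those that conflict with a fact added by the $i$th operator of $u_k(\pi,y)$ are:
\begin{itemize}
\item the token $\tok(i,k)$;
\item the certificates of cell $(t,i)$ whose last argument is comparable with $\pi_i\bar y_i$;
\item the elements of $\Sh(i,\pi_iy_i)$.
\end{itemize}
Only these can be deleted. They all belong to cell $(t,i)$ or to its shadows, so we may consider each $i$ separately. The preconditions are present by (a) and (b), which proves the first statement. For the second, we check the four parts of $S_k(\pi x,F,D\cup\Delta)$.

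(a) The tokens $\tok(i,l)$ with $l>k$ are in $S$ and are not on the list.

(b) If $y_i=x_i$, then $\cert(i,k,\pi_ix_i)$ is added. Otherwise $i\in L$, so this certificate is in $S$ by (c). It conflicts with the precondition $\tok(i,k)$ and is therefore not deleted.

(c) Here $i\notin D\cup\Delta$, so $y_i=x_i$. The required certificates are in $S$. Their last argument extends $\pi_ix_i$ and hence is not comparable with $\pi_i\bar y_i$.

(d) If $i\in\Delta$, then $\Sh(i,\pi_ix_i)=\Sh(i,\pi_i\bar y_i)$ is added. If $i\in D$, then $k\geq2$ and $\Sh(i,\pi_ix_i)\subseteq\Sh(i,\pi_i)\subseteq S$. These facts conflict with the precondition $\cert(i,k-1,\pi_i)$ and are therefore not deleted.

For the third statement, the preconditions are present by (b). The issue word adds the tokens of $B_t(D)$ and deletes nothing, and the shadows are present by (d).
\end{proof}

\noindent{\bf The random run.}
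In every step of every round, draw $x\in\{0,1\}^n$ uniformly and independently, apply $u_k(\pi,x)$, and replace $\pi$ by $\pi x$. Let $w_t$ be the word of round $t$, including its issue word. It has length $(d+1)n$. By Lemma~\ref{lem:step} with $F=D=\emptyset$, the word $w_1\cdots w_t$ is applicable in $s_0$ and leads to a state $s_t\supseteq B_t(\emptyset)$.

Call $F\subseteq[n]$ \emph{large} if $|F|\geq7n/8$.

\begin{lemma}\label{lem:base}
Let $A$ be a Cartesian abstraction and let $t\geq1$. With probability at least $1-|A|2^{-n}$, the block that contains $s_t$ simulates $B_t(F)$ for some large $F$.
\end{lemma}
\begin{proof}
First observe that $\Sh((t,i),\sigma)\subseteq s_t$ for every $d$-bit string $\sigma\neq\tau^t_i$. This set is added in the step in which $\sigma$ first differs from $\tau^t_i$. By the list in the previous proof, the later steps of the round delete from the shadows of $(t,i)$ only elements of shadows of longer prefixes of $\tau^t_i$. Those prefixes are not comparable with $\sigma$.

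Consider a block $\{s:V^+\subseteq s,\ s\cap V^-=\emptyset\}$. Let $I$ be the set of those $i$ for which $V^-$ meets $\Sh((t,i),\sigma_i)$ for some $\sigma_i\in\{0,1\}^d$. By the observation, the block contains $s_t$ only if $\tau^t_i=\sigma_i$ for all $i\in I$. If $|I|>n/8$, this has probability $2^{-d|I|}\leq2^{-n}$.

So, with the stated probability, $s_t$ lies in a block with $|I|\leq n/8$. Then $F=[n]\setminus I$ is large and $s_t\cup B_t(F)$ lies in the same block. The block simulates this state, and hence also its subset $B_t(F)$.
\end{proof}

\noindent{\bf Finishing.}
If $F\neq\emptyset$, then $B_t(F)$ contains a conflicting pair. Apply the alarm operator of this pair, then $\flood$, and then every other alarm operator once. This \emph{finishing word} leads from $B_t(F)$ to a goal state. Its length is $O(n)$, and its multiset of operators does not depend on the pair.

To prove Theorem~\ref{thm:main}, it is therefore enough to find one word $w_1\cdots w_T$ that can be followed by a finishing word in every result. The common multiset $\mu$ then has $O(nT)$ elements.

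\subsection{Derivations with cloning}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Concatenate the derivations into one list $A_1,\dots,A_r$, and let $T=r\leq Z$. Call an entry \emph{deceived at time $t$} if its completion has a path, labelled $w_1\cdots w_t$, from the initial state to a state that simulates $B_t(F)$ for some large $F$. We show that, with positive probability, $A_j$ is deceived at time $t$ whenever $j\leq t\leq T$. We reveal the random vectors in order and argue by induction on $t$. All choices below are made by a fixed rule, using only the vectors revealed so far.

For a Cartesian abstraction, follow the blocks along the run and apply Lemma~\ref{lem:base}. Now let $A=A_j$ be any other entry with $j\leq t$. Its premises are deceived at time $t-1$. Let $F$ be the intersection of the one or two large sets involved, so that $|F|\geq n/2$. Each premise reaches a state that simulates $B_{t-1}(F)$ on the word $w_1\cdots w_{t-1}$. By~\eqref{eq:sim}, so does $\hat A$. Put $D_0=\emptyset$.

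Suppose that before step $k$ of round $t$ our path in $\hat A$ has reached a state $q$ that simulates $S=S_{k-1}(\pi,F,D_{k-1})$. By Lemma~\ref{lem:step}(1), for every $y$ we can choose a path labelled $u_k(\pi,y)$ from $q$ to a state $\chi(y)$ that simulates $S\cdot u_k(\pi,y)$. This defines a colouring $\chi$ with at most $Z+1$ colours. Let $L_k=\{i\notin D_{k-1}:f_k(i)\in F\}$. Both $\chi$ and $L_k$ are fixed before the vector $x$ of this step is drawn.

Suppose that $x$ has a partner $y$ for $(L_k,\chi)$, and let $\Delta_k$ be the set on which they differ. We extend our path by the chosen path for $x$. By Lemma~\ref{lem:step}(2), its endpoint satisfies
\[
\chi(x)=\chi(y)\ \succeq\ S\cdot u_k(\pi,y)\ \succeq\ S_k(\pi x,F,D_k),\qquad\text{where }D_k=D_{k-1}\cup\Delta_k.
\]
If this succeeds in all $d$ steps, then $D_d$ is large by Lemma~\ref{lem:growth}. After the issue word we reach a state that simulates $B_t(D_d)$, by Lemma~\ref{lem:step}(3). So $A$ is deceived at time $t$.

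By Lemmas~\ref{lem:base} and~\ref{lem:partner}, the probability that this process fails anywhere is at most
\[
TZ\,2^{-n}+rTd\,(Z+1)\,2^{-n/400},
\]
which is less than $1$ for large $n$. Fix a successful run. Every result is deceived at time $T$, so its path can be extended by a finishing word to a goal state. A path that ends in a goal state avoids $\bot$, and thus gives an abstract plan.
\end{proof}

\subsection{Tree-like derivations}\label{sec:tree}

The preceding proof spends one round on each entry. For a tree we can do with logarithmically many rounds, by treating a whole connected piece of the tree as a single factor. We need the following standard kind of decomposition. The \emph{interface} of a connected set $P$ of nodes of a rooted tree consists of the top node of $P$ and of the children of nodes of $P$ that lie outside $P$.

\begin{lemma}\label{lem:decomp}
Consider a rooted tree with at most $Z$ nodes, each with at most two children, and let $T=2\lfloor\log Z\rfloor+1$. There are partitions $\cP_1,\dots,\cP_T$ of its nodes into connected parts such that $\cP_1$ consists of singletons, $\cP_T$ has a single part, each part of $\cP_t$ for $t\geq2$ is a union of at most four parts of $\cP_{t-1}$, and every interface has at most five nodes.
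\end{lemma}
\begin{proof}
We construct the partitions in reverse order. Splitting a part at a node $\nu$ replaces it by $\{\nu\}$ and the at most three remaining components. For any non-negative node weights, $\nu$ can be chosen so that each of these components carries at most half of the weight.

In odd-numbered stages, split every part using unit weights. In even-numbered stages, weight each node by the number of its edges that leave the part. A split gives each component one new leaving edge, and a singleton has at most three. By induction, each part has at most four leaving edges after an odd stage, and at most $4/2+1=3$ after an even stage. Hence interfaces have at most five nodes. After $2\lfloor\log Z\rfloor$ stages, all parts are singletons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Discard the entries on which no result depends. The derivations then form a forest. Its leaves are Cartesian abstractions, its roots are the results, and the children of a node are its premises. Apply Lemma~\ref{lem:decomp} to each tree, with the same $Z$, and let $\cP_t$ denote the combined partitions.

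A \emph{labelling} assigns to each node a state of its completed factor. It is \emph{valid} if the label of every inner node simulates the tuple of labels of its children. By~\eqref{eq:sim}, the initial states form a valid labelling. Suppose that we have a valid labelling, a word $w$, and a $w$-labelled path from the label of each leaf. Working upwards, we find a $w$-labelled path from the label of every node such that the endpoints again form a valid labelling. We call this \emph{lifting} the leaf paths.

We maintain the following after round $t$. There is a valid labelling in which each root label is reached from the initial state by $w_1\cdots w_t$. Moreover, each $P\in\cP_t$ has a large set $F_P$ such that the label of every leaf in $P$ simulates $B_t(F_P)$.

For $t=1$, let each leaf follow the blocks along the run, lift these paths, and apply Lemma~\ref{lem:base}. For a part without leaves, take $F_P=[n]$.

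Let $t\geq2$. For $P\in\cP_t$, let $F'_P$ be the intersection of the large sets of the at most four parts of $\cP_{t-1}$ that make up $P$. Then $|F'_P|\geq n/2$, and every leaf label in $P$ simulates $B_{t-1}(F'_P)$. Start with $D_P=\emptyset$.

Suppose that before step $k$ the labelling is valid and every leaf label in each part $P$ simulates $S_P=S_{k-1}(\pi,F'_P,D_P)$. For every $y\in\{0,1\}^n$, Lemma~\ref{lem:step}(1) lets us choose, for each part $P$ and each leaf in it, a path labelled $u_k(\pi,y)$ to a state that simulates $S_P\cdot u_k(\pi,y)$. Lifting these paths gives a valid labelling $q^y$ of the whole forest. Let $\chi_P(y)$ be the restriction of $q^y$ to the interface of $P$. This colouring has at most $(Z+1)^5$ colours. Let $L_P=\{i\notin D_P:f_k(i)\in F'_P\}$.

Now draw $x$, and suppose that for each $P$ it has a partner $y_P$ for $(L_P,\chi_P)$. Define the next labelling by giving each node $\nu\in P$ the label $q^{y_P}_\nu$. We check three properties.
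\begin{itemize}
\item \emph{It is valid.} Let $\nu\in P$ have a child $\nu'$ in another part $P'$. Then $\nu'$ lies in the interfaces of both parts, so $q^{y_{P'}}_{\nu'}=q^x_{\nu'}=q^{y_P}_{\nu'}$. Thus $\nu$ and all its children are labelled as in the valid labelling $q^{y_P}$.
\item \emph{The roots follow the run.} A root lies in the interface of its part, so it receives its label in $q^x$. That label is reached from the previous one by $u_k(\pi,x)$.
\item \emph{The errors spread.} Let $\Delta_P$ be the set on which $x$ and $y_P$ differ. By Lemma~\ref{lem:step}(2), every leaf label in $P$ simulates $S_k(\pi x,F'_P,D_P\cup\Delta_P)$.
\end{itemize}
Add $\Delta_P$ to $D_P$ and go to the next step. After step $d$, every $D_P$ is large by Lemma~\ref{lem:growth}. Use Lemma~\ref{lem:step}(3) to follow the issue word at the leaves, and lift. This restores the invariant, with $F_P=D_P$.

All colourings are fixed before the corresponding vector is drawn, and each partition has at most $Z$ parts. The total probability of failure is therefore at most
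\[
Z\,2^{-n}+TdZ\,(Z+1)^5\,2^{-n/400}.
\]
This is less than $1$ for large $n$, since $Z^6\leq2^{n/500}$. Fix a successful run. After round $T$, each tree is a single part, so all its leaf labels simulate the same state $B_T(F)$ with $F$ large. A finishing word for this state takes all its leaves to goal states. Lifting these paths and using validity, we see that it takes the root to a goal state as well. Since $T\leq2(\log Z+1)$, the bound on $|\mu|$ follows.
\end{proof}

\section{Dead ends and operator counting}

Theorem~\ref{thm:main} also limits two other uses of abstractions. The first is to prove unsolvability, by deriving a factor that has no abstract plan~\cite{HKT14}. The second is to combine factors through \emph{operator counting}; see~\cite{PHRS15}. Here one introduces a variable $Y_o$ for each operator. For each factor, one requires a unit flow from the initial state to the goal states that puts total weight $Y_o$ on the $o$-transitions. If these constraints are infeasible, then the task is unsolvable.

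\begin{corollary}
The tasks $\Pi_n$ have size $O(n)$ and satisfy $h^2(\Pi_n)=\infty$. Yet, for large $n$ and any derivations of total size at most $2^{\delta n}$, every result has an abstract plan, and the operator-counting constraints of all the results have a common integer solution.
\end{corollary}
\begin{proof}
Let $Y_o$ be the multiplicity of $o$ in the multiset $\mu$ of Theorem~\ref{thm:main}. In each result, take the flow along the abstract plan that uses $\mu$.
\end{proof}

Comparing this with Theorem~\ref{thm:upper} locates the obstacle. Give $\Pi_n$ unit costs. With cloning, a derivation of size polynomial in $n$ and $H$ proves that there is no plan of length less than $H$. Proving that there is no plan at all takes exponential size, although one simultaneous induction over $O(n)$ mutexes does it.

Our lower bounds concern abstractions derived from the task as given. A planner may instead compute the $h^2$ mutexes first, and use them to prune abstract states or to re-encode the task~\cite{AT15}. Theorem~\ref{thm:main} does not apply to such a planner. It shows that this preprocessing supplies information that merging, shrinking and cloning cannot recover in polynomial size.

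\end{document}
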